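\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\size}{size}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The price of distribution-free prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efficiency theorems for conformal prediction usually assume a particular model, or a black box that is consistent or stable. We determine the cost of distribution-free coverage without these assumptions. Given any prediction procedure that uses $n$ observations, we construct a conformal procedure that uses $n+m$. Wherever the original procedure has correct coverage, the expected size of our sets, as a fraction of the response space, exceeds that of its sets by at most order $a\log(e/a)$, where $a=\min\{1,\sqrt{n\log K}/m\}$. Here $K$ bounds the density of the data relative to a distribution that we can sample from; in classification with unlabeled data, it is the number of labels. We also prove a lower bound of order $a$. Thus the worst-case price of distribution-free coverage is of order $\sqrt{n\log K}$ observations. We then find the number of model fits required, up to a constant in the exponent. The main tool is a reverse hypercontractive inequality for random deletions. It also shows that whatever risk a learning algorithm attains with probability $e^{-o(n)}$ can be nearly attained with probability tending to one, using $o(n)$ more observations.
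\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Consider a procedure $A$ that turns $n$ observations $Z_i=(X_i,Y_i)$ into a prediction set for a new response. It may be parametric, Bayesian, or minimax for some high-dimensional model, and it covers with probability $1-\alpha$ when the assumptions behind it are correct. Conformal inference~\cite{vovk2005,papadopoulos2002,lei2018} offers the same coverage for every distribution. How much efficiency must be given up for this protection in the cases where it was not needed? The question goes back to Burnaev and Wasserman; see~\cite{burnaev2014,vovk2019}.

To make it precise, let $\cZ=\cX\times\cY$ and measure the size of subsets of $\cY$ by a probability measure $\mu$. The main examples are length on $\cY=[0,1]$ and the normalized counting measure on a finite set of labels. A \emph{band} $C$ assigns a set $C(x)\subseteq\cY$ to each $x$. For $(X,Y)\sim P$, write
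\[
\err_P(C)=\PP[Y\notin C(X)],\qquad \size_P(C)=\EE[\mu(C(X))].
\]
A \emph{procedure} maps a sample and an independent random seed to a band, in a jointly measurable way. For a procedure $A$, we let $\err_P(A)$ and $\size_P(A)$ denote the above quantities averaged over the seed and an i.i.d.\ sample from $P$. We call $A$ \emph{valid at} $P$ if $\err_P(A)\le\alpha$, and \emph{distribution-free} if it is valid at every $P$. Our goal is a distribution-free procedure $B$, using as few additional observations as possible, such that
\begin{equation}\label{eq:goal}
\size_P(B)\le \size_P(A)+o(1)\qquad\text{uniformly over the $P$ at which $A$ is valid.}
\end{equation}

Existing results of this kind restrict $A$ or the model. Ridge regression under a Gaussian model is treated in~\cite{burnaev2014}, and stable or consistent estimators of a homoscedastic regression in~\cite{lei2018}. Sesia and Cand\`es~\cite{sesia2019}, whose paper is our starting point, prove that conformal quantile regression~\cite{romano2019} approaches the oracle band if the quantile estimates are consistent. They also study empirically how much of the data should be held out. Recent work gives rates for conformal quantile regression~\cite{isaev2026} and for highest-density sets~\cite{ohn2026}, and derives optimal split proportions~\cite{das2026}, under convergence and smoothness conditions. The jackknife+~\cite{barber2021} avoids splitting and stays close to the jackknife under stability. A different line of work identifies the best valid procedure for a given prior or distribution~\cite{hoff2023,tibshirani2026}. To our knowledge, it was not known whether~\eqref{eq:goal} can be achieved for an arbitrary $A$ with $o(n)$ additional observations.

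The difficulty is that the band fitted by $A$ may behave very differently on different samples. If its coverage concentrates, one fit and a small calibration set are enough. In general, however, $A$ may cover too little on some samples and make up for it on others, in proportions that are right only under its model. We will see that this already happens in regression on one unknown feature near the detection threshold. A distribution-free method sees one of these samples and must compete with their average.

We show that~\eqref{eq:goal} can nevertheless be achieved under a bounded density condition, and that the worst-case cost is of order $\sqrt n$ observations.

\subsection{Conformal prediction by perturbed refitting}

Our method has access to $n+m$ observations and to independent draws from a \emph{reference distribution} $\nu$ on $\cZ$. The reference need not resemble the data. For example, a draw may be an unlabeled covariate paired with a uniformly random response.

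The method refits $A$ on many slightly damaged copies of the training data, in which some points are deleted and a few are replaced by reference draws. It then selects a mixture of the fits on held-out data, and calibrates this mixture on further held-out data. Selecting first and calibrating afterwards is a known device~\cite{yang2025}; what is new is the way the candidates are produced.

Given parameters $K\ge2$ and $D\ge1$, put
\begin{equation}\label{eq:param}
k=\lfloor m/3\rfloor,\quad N=n+k,\quad \eps=\frac kN,\quad t=\frac Dk,\quad
L=\log\frac{eK\eps}{t},\quad M=\left\lceil \exp\frac{6NDL}{k}\right\rceil .
\end{equation}
We require $k^2\ge ND$, that is, $t\le\eps$. The method is stated in Algorithm~\ref{alg}.

\begin{algorithm}[!htb]
\caption{Conformal prediction by perturbed refitting}\label{alg}
\textbf{Input:} $n+m$ observations; black box $A$; reference $\nu$; level $\alpha$; parameters $K,D$.

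\smallskip
\textbf{Split.} Take disjoint index sets $\cI_1,\cI_2,\cI_3$ of sizes $N,k,k$.

\smallskip
\textbf{Refit.} Independently for $j=1,\dots,M$ and for each point of $\cI_1$, keep the point, delete it, or replace it by a draw from $\nu$, with probabilities proportional to $1-\eps$, $\eps$ and $t$. Let $C_j$ be the output of $A$, with a fresh seed, on the first $n$ points of the $j$th resulting sample. If fewer than $n$ points remain, let $C_j\equiv\cY$. Let $C_0\equiv\cY$.

\smallskip
\textbf{Select.} Let $\hat s_j$ and $\hat r_j$ be the averages of $\mu(C_j(X_i))$ and $\one\{Y_i\notin C_j(X_i)\}$ over $\cI_2$. Find a probability vector $w$ on $\{0,\dots,M\}$ minimizing $\sum_jw_j\hat s_j$ subject to $\sum_jw_j\hat r_j\le\alpha$.

\smallskip
\textbf{Calibrate.} For $i\in\cI_3$, draw $J_i\sim w$ and $U_i\sim\mathrm{Unif}[0,1]$ independently, and compute the score $E_i=U_i+\one\{Y_i\notin C_{J_i}(X_i)\}$. Let $\hat Q$ be the $\lceil(1-\alpha)(k+1)\rceil$th smallest score, or $\hat Q=2$ if this rank exceeds $k$.

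\smallskip
\textbf{Output:} draw a fresh pair $(J,U)$ in the same way. Return $C_0$ if $U+1\le\hat Q$, and $C_J$ otherwise.
\end{algorithm}

\section{Theoretical analysis}\label{sec:theory}

Coverage requires only exchangeability. The efficiency results use two assumptions, neither of which concerns the black box. Throughout, $c$ denotes a universal constant.

\begin{assumption}[i.i.d.]\label{as:iid}
The observations and the test point are independent with common law $P$.
\end{assumption}

\begin{assumption}[domination]\label{as:dom}
$P\le K\nu$, where $K\ge2$.
\end{assumption}

If unlabeled covariates can be sampled, we may take $\nu=P_X\times\mu$. Assumption~\ref{as:dom} then says that the conditional density of $Y$ is at most $K$. In classification this holds for \emph{every} distribution, with $K=|\cY|$. Without unlabeled data, one can use any fixed $\nu$ that dominates the joint law. Only $\log K$ enters our bounds on size.

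\begin{theorem}\label{thm:upper}
Let $A$ be any procedure using $n$ observations, and let $1\le m\le n$, $\alpha\in(0,1)$ and $\delta\in(0,1]$. Put $D=\log(12/\delta^3)$, and suppose that $b=\sqrt{nD\log K}/m$ is at most $1/10$. Then Algorithm~\ref{alg} defines a procedure $B$ that has marginal coverage at least $1-\alpha$ whenever the observations and the test point are exchangeable. Under Assumptions~\ref{as:iid}--\ref{as:dom},
\begin{equation}\label{eq:upper}
\size_P(B)\le\size_P(A)+\frac{(\err_P(A)-\alpha)_+}{\alpha}+\frac c\alpha\Big(\delta+b\sqrt{\log(e/b)}\Big).
\end{equation}
The number of fits satisfies $\log M\le cD\,(n/m)\log(Km^2/n)$.
\end{theorem}

All proofs are in Appendix~\ref{sec:proofs}. The black box may be inconsistent, unstable and asymmetric, and the bound depends on the covariate space only through $K$. To state the worst case over all problems, we use the following definition.

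\begin{definition}[Price of distribution-free coverage]
Let
\[
\Pi(n,m,K)=\sup_{\cX,\cY,\mu,\nu}\ \sup_A\ \inf_B\ \sup_P\ \{\size_P(B)-\size_P(A)\}.
\]
Here $A$ ranges over all procedures using $n$ observations, $B$ over distribution-free procedures using $n+m$ observations, and $P$ over the distributions with $P\le K\nu$ at which $A$ is valid.
\end{definition}

\begin{corollary}\label{cor:price}
For $1\le m\le n$,
\begin{equation}\label{eq:a}
\Pi(n,m,K)\le\frac c\alpha\,a\log(e/a),\qquad\text{where } a=\min\Big\{1,\frac{\sqrt{n\log K}}m\Big\}.
\end{equation}
\end{corollary}

Section~\ref{sec:lower} gives a lower bound of order $a$. Corollary~\ref{cor:price} also allows a comparison at equal sample sizes, in any dominated model. Let $\mathcal P$ be a family of distributions satisfying Assumption~\ref{as:dom} with the same $\nu$ and $K$. Let $s^*(P)\in[0,1]$ be any benchmark, such as the size of the oracle band. Define
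\[
R_n=\inf_A\sup_{P\in\mathcal P}\{\size_P(A)-s^*(P)\},
\]
where $A$ uses $n$ observations and needs to be valid only on $\mathcal P$. Define $R_n^{\mathrm{df}}\ge R_n$ in the same way, with $A$ required to be distribution-free.

\begin{corollary}\label{cor:model}
If $\gamma=(\log K/n_0)^{1/4}\le1/4$, then
\[
\frac1{n_0}\sum_{n=n_0+1}^{2n_0}\big(R_n^{\mathrm{df}}-R_n\big)\le\frac c\alpha\,\gamma\log(e/\gamma).
\]
\end{corollary}

Thus distribution-free coverage is almost free at most sample sizes, even in models too large for consistent estimation.

These results rest on one property of the refitting step: it reproduces any event that could have occurred on a fresh sample. This property is not specific to bands. In the next statement $A$ may take values in any measurable space, with an arbitrary default output when too few points remain.

\begin{proposition}\label{prop:luck}
Suppose that Assumptions~\ref{as:iid}--\ref{as:dom} hold and $k^2\ge ND$. Let $G$ be a set of outputs with $\PP[A(Z_1,\dots,Z_n)\in G]\ge p>0$. Then the fits in Algorithm~\ref{alg} satisfy
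\[
\PP[\text{none of }C_1,\dots,C_M\text{ lies in }G]\le 3e^{-D}/p .
\]
\end{proposition}

The set $G$ may depend on the unknown $P$. The idea that a typical sample lies close to any event of non-negligible probability is that of the blowing-up lemma~\cite{ahlswede1976}. It has been used to show that an adversary can damage a learner by changing about $\sqrt n$ training points~\cite{mahloujifar2019}. Our proof is closest to the work of Liu, van Handel and Verd\'u~\cite{liu2020} on converses in information theory. They replace blowing-up by reverse hypercontractivity~\cite{borell1982,mossel2013}, resampling coordinates from a dominating measure. Used directly, with $K$ fixed, that approach would call for a number of fits exponential in $\sqrt n$ whatever the value of $m$, and selecting among them would cost $\sqrt a$ instead of $a$. Our new ingredient is an inequality for a channel that mostly deletes and rarely resamples (Lemma~\ref{lem:rhc}).

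Proposition~\ref{prop:luck} has a consequence for learning in general. Let $\ell(h,z)\in[0,1]$ be any loss, and write $\mathcal R_P(h)=\EE[\ell(h,Z)]$.

\begin{theorem}\label{thm:boost}
Let $A$ be any learning algorithm using $n$ observations. Let $1\le m\le n$ and $p,\delta\in(0,1]$, and put
\[
b=\min\Big\{1,\frac{\sqrt{n\log K\,\log(6/(p\delta))}}m\Big\}.
\]
There is an algorithm, using $n+m$ observations and draws from $\nu$, whose output $\hat h$ has the following property. Under Assumptions~\ref{as:iid}--\ref{as:dom}, for every $r\ge0$,
\[
\PP\big[\mathcal R_P(A(Z_1,\dots,Z_n))\le r\big]\ge p
\quad\Longrightarrow\quad
\PP\Big[\mathcal R_P(\hat h)\le r+cb\sqrt{\log(e/b)}\Big]\ge1-\delta .
\]
\end{theorem}

The classical way to raise confidence~\cite{haussler1991} runs $A$ on independent samples, which multiplies the sample size by about $p^{-1}\log(1/\delta)$. Theorem~\ref{thm:boost} replaces this factor by $1+o(1)$, for a vanishing increase in risk, whenever $\log K\,\log(6/(p\delta))=o(n)$.

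In particular, the consistency condition in~\cite[Assumption~3]{sesia2019} can be weakened considerably. That condition asks that the $L^2(P_X)$ errors of the two quantile estimates be $o(1)$ with probability tending to one.

\begin{corollary}\label{cor:cqr}
Let $\cY=[0,1]$, and fix $P$ satisfying Assumptions~\ref{as:iid}--\ref{as:dom}. Suppose that the conditional quantiles at levels $\alpha/2$ and $1-\alpha/2$ are unique for almost every $x$. Suppose also that a black box trained on $n$ points estimates both with $L^2(P_X)$ error at most $\eta_n\to0$, with probability at least $p_n=e^{-o(n)}$. Then there are estimates based on $n+o(n)$ observations and draws from $\nu$ whose $L^2(P_X)$ errors tend to zero in probability.
\end{corollary}

\section{Lower bounds}\label{sec:lower}

\subsection{Number of observations}

\begin{theorem}\label{thm:lower}
For every $\alpha\in(0,1/4]$ there is $c_\alpha>0$ such that, for all $K\ge2$ and $1\le m\le c_\alpha n$,
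\[
\Pi(n,m,K)\ge c_\alpha\,a,
\]
with $a$ as in~\eqref{eq:a}.
\end{theorem}

Together with Corollary~\ref{cor:price}, this shows that in the stated range
\[
\Pi(n,m,K)\to0\quad\Longleftrightarrow\quad \frac m{\sqrt{n\log K}}\to\infty .
\]
It also shows that Assumption~\ref{as:dom} cannot be dropped, since the price is bounded away from zero once $\log K\ge m^2/n$.

In the example behind Theorem~\ref{thm:lower}, the response equals one unknown feature plus independent noise, modulo one. The competitor $B$ may know the model, the procedure $A$ and the covariate distribution, and it has unlimited computing power. The bound holds even if $B$ must be valid for only one noise distribution besides the true one.

\subsection{Number of fits}

Algorithm~\ref{alg} refits the black box many times, and this is unavoidable. A \emph{wrapper with $M$ fits} is a method that accesses $A$ only by submitting at most $M$ samples and receiving the fitted bands. The samples are arbitrary. They may be chosen adaptively and may depend on the test covariate. The wrapper must be valid for every $A$ and every $P$. Split conformal prediction is a wrapper with one fit.

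\begin{theorem}\label{thm:fits}
For every $\alpha\in(0,1)$ there is $c_\alpha>0$ with the following property. Let $K\ge2$ be an integer, let $2\sqrt n\le m\le c_\alpha n$, and suppose that
\[
M\le c_\alpha\Big(\frac{(K-1)m^2}{n}\Big)^{n/m}.
\]
Then there are $\cX,\cY,\mu,\nu$ on which every wrapper $B$ with $n+m$ observations and $M$ fits has
\[
\size_P(B)\ge\size_P(A)+c_\alpha
\]
for some black box $A$ and some $P\le K\nu$ at which $A$ is valid.
\end{theorem}

Fix a small tolerance for the excess size, and let $m$ lie between a large multiple of $\sqrt{n\log K}$ and a small multiple of $n$. By Theorems~\ref{thm:upper} and~\ref{thm:fits}, the number of fits needed to meet the tolerance for all black boxes is
\[
\big(Km^2/n\big)^{\Theta(n/m)},
\]
with constants depending on $\alpha$ and the tolerance. For fixed $K$, polynomially many fits therefore suffice when any fixed fraction of the data is held out, and do not suffice when this fraction tends to zero.

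\section{Conclusion}

Earlier efficiency results for conformal prediction compared it with well-behaved black boxes or with the oracle of a given model. We have shown that, for dominated distributions, a conformal method can match every procedure wherever that procedure is valid. The worst-case cost is of order $\sqrt{n\log K}$ observations. This also gives a worst-case answer to the question of how to split the data. With unlimited computation, the held-out fraction need only be large compared with $\sqrt{\log K/n}$. With polynomially many fits, it must stay bounded away from zero.

The results have limits. A factor $\log(e/a)$ separates our bounds on the price, although it does not affect the threshold. Size is measured by a finite measure, so length on the whole real line is not covered. The output is randomized and its coverage is marginal. Finally, Algorithm~\ref{alg} is meant to establish what is possible: the numbers of fits and of reference draws are too large for routine use. It would be useful to know for which unstable black boxes a few perturbed fits already suffice.

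\appendix
\section{Proofs}\label{sec:proofs}

We write $P[f]=\int f\,dP$, and use $\lesssim$ for an inequality up to a universal constant.

\subsection{Reverse hypercontractivity with deletions}

\begin{lemma}\label{lem:scalar}
Let $0<t_0\le\eps<1$, $L=\log(e\eps/t_0)$ and $q=\eps/(4L)$. For all $x\ge0$,
\[
\big((1-\eps)x+\eps\big)^{-q}+(1-\eps)x^q+\eps\le2+qt_0x .
\]
\end{lemma}

\begin{proof}
Let $\phi(x)$ be the left side. Then $\phi(1)=2$ and $\phi'=q(1-\eps)\psi$, where
\[
\psi(x)=x^{q-1}-\big((1-\eps)x+\eps\big)^{-q-1}.
\]
It suffices to show that $\psi\ge0$ on $(0,1]$ and $\psi\le t_0$ on $[1,\infty)$. Note that $L\ge1$, so $q\le\eps/4$.

Let $x\le1$. The weighted AM--GM inequality gives $(1-\eps)x+\eps\ge x^{1-\eps}$. Since $(1-\eps)(1+q)\le1-q$, we get $((1-\eps)x+\eps)^{1+q}\ge x^{1-q}$. Hence $\psi(x)\ge0$.

Now let $x=e^y\ge1$, and put $u=1-e^{-y}\ge y/(1+y)$. Then $(1-\eps)x+\eps=x(1-\eps u)$ and $(1-\eps u)^{-q-1}\ge e^{\eps u}$. Therefore
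\[
\psi(x)\le x^{q-1}\big(1-e^{\eps u-2qy}\big)\le x^{q-1}(2qy-\eps u).
\]
The right side is nonpositive if $2q(1+y)\le\eps$, that is, if $y\le2L-1$. If $y>2L-1$, we use $q\le1/4$ and $ye^{-y/4}\le4/e$ to obtain
\[
\psi(x)\le2qye^{-3y/4}\le3qe^{-y/2}\le3qe^{1/2-L}=3qe^{-1/2}\,t_0/\eps\le t_0.\qedhere
\]
\end{proof}

Add to $\cZ$ a symbol $\bot$ standing for a deleted point, and let $\bar P=(1-\eps)P+\eps\delta_\bot$. For a function $f$ on $\cZ\cup\{\bot\}$, define a function on $\cZ$ by
\[
Tf(z)=(1-\eps)f(z)+\eps f(\bot)+t\,\nu[f].
\]
Let $T^{\otimes N}$ denote the operator that applies $T$ in each of $N$ coordinates.

\begin{lemma}\label{lem:rhc}
Let $P\le K\nu$, $0<t\le\eps<1$ and $q=\eps/(4\log(eK\eps/t))$. For every $N\ge1$ and every bounded measurable $f\ge0$ on $(\cZ\cup\{\bot\})^N$,
\[
P^N\big[(T^{\otimes N}f)^{-q}\big]\le\frac1{\bar P^N[f^q]} .
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $f$ is bounded away from zero.

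First let $N=1$, and put $t_0=t/K$. Both sides scale in the same way with $f$, so we may normalize $f$ by
\[
f(\bot)+(t_0/\eps)P[f]=1 .
\]
Since $t\nu[f]\ge t_0P[f]$, this gives $Tf\ge(1-\eps)f+\eps$. Concavity of $x^q$ gives $\eps f(\bot)^q\le\eps-qt_0P[f]$. By Lemma~\ref{lem:scalar},
\[
P[(Tf)^{-q}]+\bar P[f^q]\le P\Big[\big((1-\eps)f+\eps\big)^{-q}+(1-\eps)f^q+\eps-qt_0f\Big]\le2 .
\]
Two positive numbers with sum at most $2$ have product at most $1$. This proves the case $N=1$.

The rest is the standard tensorization argument. For a positive function $v$ on $\cZ^{N-1}$, let $\mathcal H(v)=1/P^{N-1}[1/v]$. By Cauchy--Schwarz,
\[
\mathcal H(v)=\min\{P^{N-1}[\chi^2v]:P^{N-1}[\chi]=1\}.
\]
Thus $\mathcal H$ is a minimum of linear functionals, and $\mathcal H$ of an average is at least the average of $\mathcal H$. Put $g_x=T^{\otimes(N-1)}f(x,\cdot)$ for $x\in\cZ\cup\{\bot\}$. We apply the case $N=1$ in the first coordinate, then this property of $\mathcal H$, and then the induction hypothesis:
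\[
\frac1{P^N[(T^{\otimes N}f)^{-q}]}\ge\mathcal H\Big(\int g_x^q\,\bar P(dx)\Big)\ge\int\mathcal H(g_x^q)\,\bar P(dx)\ge\bar P^N[f^q].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:luck}]
For a sequence in $(\cZ\cup\{\bot\})^N$, let $f$ be the probability that $A$, applied to the first $n$ entries different from $\bot$, has its output in $G$. Let $f=0$ if there are fewer than $n$ such entries.

Under $\bar P^N$, the number of these entries is $\mathrm{Bin}(N,n/N)$. It is at least $n$ with probability at least $1/2$, because an integer mean of a binomial distribution is a median~\cite{kaas1980}. Given their positions, the entries are i.i.d.\ from $P$. Since $0\le f\le1$, it follows that $\bar P^N[f^q]\ge\bar P^N[f]\ge p/2$, where $q=\eps/(4L)$.

Let $F$ be the value of $T^{\otimes N}f$ at the data in $\cI_1$. Lemma~\ref{lem:rhc} and Markov's inequality give
\[
\PP[F<e^{-D/q}]\le2e^{-D}/p .
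\]
Given the data, the $M$ fits are independent, and each lies in $G$ with probability at least $(1+t)^{-N}F$. If $F\ge e^{-D/q}$, this probability is at least
\[
\exp(-tN-D/q)=\exp\big(-(1+4L)ND/k\big)\ge\exp(-5NDL/k).
\]
In that case all $M$ fits miss $G$ with probability at most $\exp(-e^{NDL/k})\le e^{-D}$. Adding the two bounds completes the proof.
\end{proof}

\subsection{Upper bounds}

We first record the size of the parameters in~\eqref{eq:param}. Suppose that $D\ge1$, $m\le n$ and $b=\sqrt{nD\log K}/m\le1/10$. Then $m^2\ge64nD$. Hence $m\ge8$, $k\ge m/4$ and $k^2\ge4nD\ge ND$, as required. Moreover,
\[
L\le\log\frac{eKm^2}{nD}=\log\frac{eK\log K}{b^2}\lesssim\log K\,\log(e/b),
\]
and $D\le\log M\le7NDL/k$. Consequently,
\begin{equation}\label{eq:M}
\log M\lesssim D\,\frac nm\log\frac{Km^2}n,\qquad \frac{\log M}k\lesssim b^2\log(e/b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
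The bound on $M$ is part of~\eqref{eq:M}. We prove the other claims in four steps.

\medskip\noindent(i) \emph{Coverage.}
Give the test point $(X,Y)$ the score $U+\one\{Y\notin C_J(X)\}$. Given the data in $\cI_1\cup\cI_2$ and the fits, this score is exchangeable with those in $\cI_3$. It is therefore at most $\hat Q$ with probability at least $1-\alpha$. On that event, either $Y\in C_J(X)$ or $U+1\le\hat Q$. In both cases the output covers $Y$.

\medskip\noindent(ii) \emph{The candidates.}
Now impose Assumptions~\ref{as:iid}--\ref{as:dom}. Write $s_j,r_j$ for the size and error of $C_j$ under $P$, and $\bar s,\bar r$ for those of the procedure $A$. Let $\Lambda=\{i\delta/\alpha:i=0,\dots,\lfloor1/\delta\rfloor\}$, which has at most $2/\delta$ points. For $\lambda\in\Lambda$, define
\[
G_\lambda=\{C:\size_P(C)+\lambda\err_P(C)\le\bar s+\lambda\bar r+2\delta/\alpha\}.
\]
Since $\bar s+\lambda\bar r\le2/\alpha$, Markov's inequality shows that the output of $A$ lies in $G_\lambda$ with probability at least $\delta/(1+\delta)\ge\delta/2$. By Proposition~\ref{prop:luck}, every $G_\lambda$ contains a candidate, except on an event of probability at most $12e^{-D}/\delta^2=\delta$.

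Outside this event, round any $\lambda\in[0,1/\alpha]$ down to a point $\lambda'$ of $\Lambda$, and take a candidate in $G_{\lambda'}$. Since $0\le\lambda-\lambda'\le\delta/\alpha$, we obtain
\begin{equation}\label{eq:dual}
\max_{0\le\lambda\le1/\alpha}\ \min_j\ \{s_j+\lambda(r_j-\alpha)\}\le\bar s+\frac{(\bar r-\alpha)_++3\delta}\alpha .
\end{equation}

\medskip\noindent(iii) \emph{Selection.}
Let $\omega=\max_j\max\{|\hat s_j-s_j|,|\hat r_j-r_j|\}$. The candidates are independent of the data in $\cI_2$, so Hoeffding's maximal inequality gives $\EE[\omega]\le\sqrt{\log(4M)/(2k)}$.

The linear program in Algorithm~\ref{alg} is feasible because $(\hat s_0,\hat r_0)=(1,0)$. By duality,
\[
\sum_jw_j\hat s_j=\max_{\lambda\ge0}\ \min_j\ \{\hat s_j+\lambda(\hat r_j-\alpha)\}.
\]
The left side is nonnegative, while the term $j=0$ is negative for $\lambda>1/\alpha$. The maximum is therefore attained in $[0,1/\alpha]$. Put $s=\sum_jw_js_j$ and $r=\sum_jw_jr_j$. Then $s$ exceeds the left side of~\eqref{eq:dual} by at most $(2+1/\alpha)\omega\le3\omega/\alpha$. Using $s\le1$ on the exceptional event of step (ii), we get
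\begin{equation}\label{eq:select}
\EE[s]\le\bar s+\frac{(\bar r-\alpha)_++4\delta+3\EE[\omega]}\alpha,\qquad r\le\alpha+\omega .
\end{equation}

\medskip\noindent(iv) \emph{Calibration.}
We have $\size_P(B)\le\EE[s]+\EE[(\hat Q-1)_+]$. Condition on the fits and on $w$. The scores are then i.i.d.\ with a continuous survival function $\bar F$, and $\bar F(1+v)=r(1-v)$ for $v\in[0,1]$. Put $\beta=\bar F(\hat Q)$. If $\hat Q>1$ and $r>0$, then $\hat Q-1=1-\beta/r$. If $\hat Q>1$ and $r=0$, then $\hat Q=2$ and $\beta=0$. In all cases,
\[
(\hat Q-1)_+\le\Big(1-\frac\beta{\max\{r,\alpha\}}\Big)_+\le\frac{(r-\alpha)_++|\alpha-\beta|}\alpha .
\]
The variable $\beta$ is distributed as the $\lfloor\alpha(k+1)\rfloor$th smallest of $k$ uniform variables, and equals zero if this rank is zero. Its mean is within $1/(k+1)$ of $\alpha$, and its variance is at most $1/(4k)$. Hence $\EE|\alpha-\beta|\le k^{-1/2}$. With~\eqref{eq:select}, this gives
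\[
\size_P(B)\le\bar s+\frac{(\bar r-\alpha)_++4\delta+4\EE[\omega]+k^{-1/2}}\alpha .
\]
The second bound in~\eqref{eq:M} now yields~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
Take $\delta=a$, so that $1\le D\lesssim\log(e/a)$. If $a\sqrt D>1/10$, then $a\log(e/a)\gtrsim1$ and the procedure $B\equiv\cY$ suffices. Otherwise $a<1$ and $b=a\sqrt D\in[a,1/10]$. Theorem~\ref{thm:upper} applies, and $b\sqrt{\log(e/b)}\lesssim a\log(e/a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
Let $m=\lceil\gamma n_0\rceil\le n_0/2$. For $n_0<n\le2n_0$, apply Corollary~\ref{cor:price} with $n-m$ in place of $n$. There $a\le\sqrt2\,\gamma$, so
\[
R_n^{\mathrm{df}}-R_{n-m}\lesssim\alpha^{-1}\gamma\log(e/\gamma).
\]
The sum of $R_{n-m}-R_n$ over these $n$ telescopes. It is at most $2m\lesssim\gamma n_0$, because $|R_n|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boost}]
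The claim is trivial if $b>1/10$. Otherwise, run the refitting step with $D=\log(6/(p\delta))$, and return the fit with the smallest average loss on $\cI_2$. By Proposition~\ref{prop:luck}, some fit has risk at most $r$, except with probability $\delta/2$. By Hoeffding's inequality, all $M$ average losses are within $\sqrt{\log(4M/\delta)/(2k)}$ of the corresponding risks, except with probability $\delta/2$. Since $\log(4/\delta)\le D\le\log M$, the result follows from~\eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cqr}]
Clip the estimates to $[0,1]$, and let $\ell$ be the average of the two pinball losses. These losses are $1$-Lipschitz, so the black box has excess risk at most $\eta_n$ with probability at least $p_n$. Apply Theorem~\ref{thm:boost} with $\delta=1/n$. Since $\log(6n/p_n)=o(n)$, we can choose $m=o(n)$ such that $b\to0$. The excess risk $\mathcal E_n$ of the output then tends to zero in probability.

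Fix $\eta>0$ and one of the two levels, with true quantile $q^*$ and estimate $\hat q$. Let $g(x)$ be the smaller of the conditional excess pinball losses at $q^*(x)\pm\eta$. Uniqueness gives $g>0$ almost everywhere. By convexity of the loss, for every $v>0$,
\[
P_X\big(|\hat q-q^*|>\eta\big)\le P_X(g\le v)+2\mathcal E_n/v .
\]
Let $n\to\infty$ and then $v\to0$. Since $|\hat q-q^*|\le1$ and $\eta$ is arbitrary, the $L^2(P_X)$ error tends to zero in probability.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The construction borrows threshold decoding and its normal approximation from channel coding~\cite{polyanskiy2010}. Let $\eta>0$ be a small constant, to be chosen depending only on $\alpha$, and suppose that $1\le m\le\eta^4n$. In this proof, the constants in $O(\cdot)$ depend only on $\alpha$. The symbol $o(1)$ denotes a quantity that tends to zero with $\eta$, uniformly in $n,m,K$ and $B$.

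\medskip\noindent(i) \emph{The noise.}
Put $\Delta=\eta a$ and $I=\min\{\log K,\max\{1,m^2/n\}\}$, so that $\log2\le I\le\log K$. We claim that
\begin{equation}\label{eq:scales}
m\Delta\le\eta\sqrt{nI},\qquad \Delta\sqrt{n/I}\ge1/\eta .
\end{equation}
The first inequality holds because either $I=\log K$, or $I\ge m^2/n$ and $a\le1$. The left side of the second is at least $\eta n/m$ if $a<1$, and at least $\eta\min\{\sqrt n,n/m\}$ if $a=1$. Both are at least $1/\eta$, since $n\ge n/m\ge\eta^{-4}$.

Let $H=[0,1/2)$. Define a density $f$ on $[0,1)$ as follows. It equals $1-\Delta$ on $H$. It equals $e^I$ on a subinterval of $[1/2,1)$ of length $e^{-I}\Delta^2/I$. On the remainder it equals the constant that makes $\int f=1$, which is $1+\Delta+O(\Delta^2)$. For small $\eta$, we thus have $1\le f\le K$ outside $H$.

Let $\xi$ have density $f$, and let $\kappa$ and $\sigma^2$ be the mean and variance of $\log f(\xi)$. From $\kappa=\int(f\log f-f+1)$ we get $0\le\kappa=O(\Delta^2)$. The subinterval contributes $\Delta^2I$ to the second moment, so $\sigma^2\ge\Delta^2I/2$ for small $\eta$. Also $|\log f-\kappa|\le2I$. By~\eqref{eq:scales},
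\begin{equation}\label{eq:small}
\frac I{\sigma\sqrt n}=O(\eta),\qquad\frac{m\kappa}{\sigma\sqrt n}=O(\eta),\qquad\frac{\log(1/\eta)}{\sigma\sqrt n}=o(1).
\end{equation}

Let $S_r$ be a sum of $r$ independent copies of $\log f(\xi)$. For $r\ge n$, the Berry--Esseen theorem and~\eqref{eq:small} show that the distribution function of the standardized sum is within $O(\eta)$ of the standard normal distribution function $\Phi$. Define $z$ by $1-\Phi(z)=2\alpha+\sqrt\eta$, so that $z=O(1)$. Put $\tau=n\kappa+z\sigma\sqrt n$. Then~\eqref{eq:small} and $m/n\le\eta^4$ give
\begin{equation}\label{eq:BE}
\PP[S_n\ge\tau]=2\alpha+\sqrt\eta+O(\eta),\qquad \PP[S_{n+m}>\tau+2\log\eta]=2\alpha+o(1).
\end{equation}

\medskip\noindent(ii) \emph{The model and the procedure $A$.}
Let $d=\lceil\eta e^\tau\rceil$, $\cX=[0,1)^d$ and $\cY=[0,1)$, with $\mu$ and $\nu$ uniform. Arithmetic in $\cY$ is modulo one. For $\theta\in\{1,\dots,d\}$, let $P_\theta$ be the law under which $X$ is uniform and
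\[
Y=X^{(\theta)}+\xi,
\]
with $\xi$ independent of $X$. Its density with respect to $\nu$ is $f(y-x^{(\theta)})\le K$.

Write $S_r(j)=\sum_{i\le r}\log f(Y_i-X_i^{(j)})$. Under $P_\theta$, the variable $S_r(\theta)$ has the law of $S_r$. For $j\ne\theta$, the residuals $Y_i-X_i^{(j)}$ are uniform, so $\EE[e^{S_n(j)}]=1$. Hence the probability that some $j\ne\theta$ has $S_n(j)\ge\tau$ is at most $(d-1)e^{-\tau}\le\eta$.

If exactly one $j$ has $S_n(j)\ge\tau$, the procedure $A$ returns the band $x\mapsto\cY\setminus(x^{(j)}+[0,h))$. Otherwise it returns $\cY$. Let $p_1$ and $p_2$ be the probabilities that there is a unique such $j$ and that it is, respectively, equal to or different from $\theta$. By symmetry they do not depend on $\theta$. We have $p_2\le\eta$, and $p_1\ge2\alpha+\sqrt\eta-O(\eta)$ by~\eqref{eq:BE}. We set
\[
h=\frac\alpha{(1-\Delta)p_1+p_2},
\]
which is at most $1/2$ for small $\eta$. Then, for every $\theta$, we have $\err_{P_\theta}(A)=\alpha$ and
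\begin{equation}\label{eq:A}
1-\size_{P_\theta}(A)=h(p_1+p_2)=\frac{\alpha-\Delta hp_2}{1-\Delta}\ge\frac{\alpha-\Delta\eta}{1-\Delta}.
\end{equation}

\medskip\noindent(iii) \emph{A distribution-free competitor.}
Let $B$ be distribution-free and use $n+m$ observations. Draw $\theta$ uniformly, and then draw the data and the test covariate $X$ from $P_\theta$. Let $C$ be the band returned by $B$. Let $u$ and $v$ be the lengths of the parts of $\cY\setminus C(X)$ inside and outside $X^{(\theta)}+H$. Both lie in $[0,1/2]$, and the average of $1-\size_{P_\theta}(B)$ is $\EE[u+v]$. Validity gives $(1-\Delta)\EE[u]+\EE[v]\le\alpha$, or equivalently
\begin{equation}\label{eq:B}
\EE[u+v]\le\frac{\alpha-\Delta\EE[v]}{1-\Delta}.
\end{equation}
Let $\Omega=\{S_{n+m}(\theta)>\tau+2\log\eta\}$, which has probability $2\alpha+o(1)$ by~\eqref{eq:BE}. We show that $B$ cannot locate $X^{(\theta)}+H$ outside $\Omega$, and cannot always exclude all of it on $\Omega$.

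\medskip\noindent(iv) \emph{Outside $\Omega$.}
Let $g=2\one_H-1$, and let
\[
\Gamma_j=e^{S_{n+m}(j)}\,\one\{e^{S_{n+m}(j)}\le\eta^2e^\tau\}.
\]
Write $\EE_\nu$ for expectation when the data and the test point $(X,Y)$ are i.i.d.\ from $\nu$. A change of measure gives
\[
\EE[(u-v)\one_{\Omega^c}]=\EE_\nu\Big[\one\{Y\notin C(X)\}\cdot\frac1d\sum_{j=1}^d\Gamma_j\,g(Y-X^{(j)})\Big].
\]
Under $\nu$, the variables $g(Y-X^{(j)})$ are independent random signs, independent of the $\Gamma_j$. Also $\EE_\nu[\Gamma_j^2]\le\eta^2e^\tau\EE_\nu[\Gamma_j]\le\eta d$. The average over $j$ therefore has second moment at most $\eta$. By Cauchy--Schwarz,
\begin{equation}\label{eq:off}
\EE[u\one_{\Omega^c}]\le\EE[v]+\sqrt\eta .
\end{equation}

\medskip\noindent(v) \emph{On $\Omega$.}
Fix $\zeta$, depending only on $\alpha$, such that $\zeta\ge|z|+5$ for all small $\eta$. Let
\[
\tilde f=f\cdot\Big(1+\frac{\zeta(\log f-\kappa)}{\sigma\sqrt{n+m}}\Big).
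\]
By~\eqref{eq:small}, $\tilde f/f=1+O(\eta)$ uniformly, and $\tilde f$ is a density. Use $\tilde\PP$ and $\tilde\EE$ for the experiment of step (iii) with noise density $\tilde f$. The definitions of $u$, $S_{n+m}(\theta)$ and $\Omega$ are unchanged.

In this experiment, $S_{n+m}(\theta)$ has mean
\[
(n+m)\kappa+\zeta\sigma\sqrt{n+m}\ge\tau+5\sigma\sqrt{n+m}
\]
and variance at most $(1+o(1))(n+m)\sigma^2$. Chebyshev's inequality gives $\tilde\PP[\Omega]\ge24/25-o(1)$. The procedure $B$ is valid here too, and $\tilde f\ge1-o(1)$, so $\tilde\EE[u]\le\alpha+o(1)\le1/4+o(1)$. Hence $W=(1/2-u)\one_\Omega\in[0,1]$ satisfies $\tilde\EE[W]\ge1/5$ for small $\eta$.

The likelihood ratio between the two experiments has second moment $(1+\zeta^2/(n+m))^{n+m}\le e^{\zeta^2}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:on}
\EE[W]\ge\EE[W^2]\ge c_0:=e^{-\zeta^2}/25 .
\end{equation}

\medskip\noindent(vi) \emph{Conclusion.}
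By~\eqref{eq:off} and~\eqref{eq:on},
\[
\EE[u]\le\PP[\Omega]/2-c_0+\EE[v]+\sqrt\eta=\alpha-c_0+\EE[v]+o(1).
\]
If $\EE[v]\le c_0/4$, then $\EE[u+v]\le\alpha-c_0/4$ for small $\eta$. If $\EE[v]>c_0/4$, we use~\eqref{eq:B}. In either case,
\[
\EE[u+v]\le\frac{\alpha-\Delta c_0/4}{1-\Delta}.
\]
Take $\eta\le c_0/8$ and compare with~\eqref{eq:A}. The average over $\theta$ of $\size_{P_\theta}(B)-\size_{P_\theta}(A)$ is at least $\Delta c_0/8$. The theorem follows with $c_\alpha=\min\{\eta^4,\eta c_0/8\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fits}]
Put $\lambda=n/m$ and $\rho=n/m^2\le1/4$, so that $n\rho=\lambda^2$ and $m\rho=\lambda$. Let $j=\lceil\lambda\rceil$ and $\tau=\lambda^2-\lambda\sqrt{2/\alpha}$. Let $\cX$ be a large finite set, let $\cY=[0,1)$ be divided into $K$ equal cells, and let $\mu$ and $\nu$ be uniform. In this proof, $o(1)$ refers to $|\cX|\to\infty$ with the other parameters fixed. It is uniform over wrappers.

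\medskip\noindent(i) \emph{A random problem.}
Assign to each $x$ an independent, uniformly random cell $g(x)$. Independently, mark each $x$ with probability $\rho$. Under $P_g$, the covariate $X$ is uniform and $Y$ is uniform on $g(X)$. Thus $P_g\le K\nu$.

Call a sample \emph{accepted} if each response lies in the cell assigned to its covariate, and the sample contains at least $\tau$ distinct marked covariates. Let $p$ be the probability, given $g$ and the marks, that $n$ draws from $P_g$ are accepted. On an accepted sample, $A$ returns the band consisting of the first fraction $\min\{1,(1-\alpha)/p\}$ of the cell $g(x)$. On any other sample it returns the empty band. Then
\[
\size_{P_g}(A)\le(1-\alpha)/K .
\]
As $|\cX|\to\infty$, $p$ converges in probability to $\PP[\mathrm{Bin}(n,\rho)\ge\tau]$, which is at least $1-\alpha/2$ by Chebyshev's inequality. So $A$ is valid at $P_g$ with probability $1-o(1)$.

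\medskip\noindent(ii) \emph{The wrapper often finds no accepted sample.}
Let $C$ be the output of the wrapper. Consider also a \emph{null run}, with the same data, test covariate and seed, in which the black box always returns the empty band. Let $C^0$ be its output. The two runs agree unless a sample submitted in the null run is accepted. Given the data, the null run is independent of the marks and of the values of $g$ at covariates absent from the data.

Let $\Omega$ be the event that the $n+m$ observations contain at most $\tau-j$ distinct marked covariates. Given $g$, the data and the null run, its probability is at least $\PP[\mathrm{Bin}(n+m,\rho)\le\tau-j]$. This binomial has mean $\lambda^2+\lambda$ and variance at least $3\lambda^2/4$. The value $\tau-j$ lies below the mean by at most $\lambda(3+\sqrt{2/\alpha})$. Since $\lambda\ge1/c_\alpha$, the Berry--Esseen theorem shows that the probability is at least some $c_1>0$ depending only on $\alpha$, provided $c_\alpha$ is small enough.

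Consider a sample submitted in the null run that contains $r$ distinct covariates absent from the data. On $\Omega$, it can be accepted only if all $r$ of these have responses in the right cells and at least $j$ of them are marked. Given the data and the null run, this has probability at most
\[
K^{-r}\binom rj\rho^j\le\Big(\frac\rho{K-1}\Big)^j,
\]
because $\binom rj(K-1)^j\le K^r$. A union bound and the hypothesis on $M$ give
\begin{equation}\label{eq:null}
\PP\big[\Omega\cap\{C(X)\ne C^0(X)\}\big]\le c_\alpha .
\end{equation}

\medskip\noindent(iii) \emph{Wasted length.}
Let $W=\mu(C(X)\setminus g(X))$ and $W^0=\mu(C^0(X)\setminus g(X))$. The test covariate appears in the data with probability $o(1)$. When it does not, $g(X)$ is uniform and independent of $C^0(X)$. Therefore
\[
\PP[Y\in C^0(X)]=\EE[\mu(C^0(X))]+o(1),\qquad \EE[W^0]=(1-1/K)\,\EE[\mu(C^0(X))]+o(1).
\]
The wrapper is valid also for the black box of the null run, so $\EE[W^0]\ge(1-\alpha)/2-o(1)$. By~\eqref{eq:null} and the conditional lower bound on the probability of $\Omega$,
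\[
\EE[W]\ge\EE[W^0\one_\Omega]-c_\alpha\ge c_1(1-\alpha)/2-c_\alpha-o(1).
\]
Finally, validity of the actual run gives
\[
\EE[\mu(C(X))]=\PP[Y\in C(X)]/K+\EE[W]\ge(1-\alpha)/K+\EE[W].
\]
Take $c_\alpha\le c_1(1-\alpha)/8$. The excess size of the wrapper over $A$, averaged over the random problem, is then at least $3c_\alpha-o(1)$. The problems in which $A$ is not valid contribute $o(1)$ to this average. For $\cX$ large enough, some problem in which $A$ is valid therefore has excess size at least $c_\alpha$.
\end{proof}

\end{document}
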